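\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\title{Short proofs of upper bounds on the threshold Ramsey multiplicity
of paths and even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold Ramsey multiplicity $m(H)$ of a graph $H$ is the least number of
monochromatic copies of $H$ in a red/blue edge-coloring of $K_{r(H)}$, where
$r(H)$ is the Ramsey number of $H$. Huang, Yang, and Chen disproved two
conjectures of Conlon, Fox, Sudakov, and Wei by proving upper bounds on this
quantity for even cycles and for paths. We give short proofs of their three
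bounds and improve two of them. From a single coloring, in which only
logarithmically many vertices receive random edges, we obtain
$$m(C_{2t})\le 5t^{-\delta}\frac{(2t-1)!}{2}
\qquad\text{and}\qquad
m(P_{2t+1})\le 60t^{-\delta}\frac t2(2t)!$$
for large $t$. Here $\delta=\log_3(8/5)=0.427\ldots$, while the earlier exponent
was $1/(1+\sqrt2)=0.414\ldots$. The first bound comes from the binomial theorem,
and the second needs no further counting. The third bound,
$m(P_{2t})\le(7/8+o(1))(2t)!/2$, is recovered in its exact form by a parity
argument.
\end{abstract}

\section{Introduction}

For a graph $H$, the Ramsey number $r(H)$ is the least $n$ for which no red/blue
edge-coloring of $K_n$ avoids a monochromatic copy of $H$. Write $P_t$ and $C_t$
for the path and the cycle with $t$ vertices. Their Ramsey numbers are given by
two classical theorems, which are the only outside results used in our proofs.

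\begin{theorem}[Gerencs\'er and Gy\'arf\'as \cite{GG}]\label{thm:rP}
If $t\ge2$, then $r(P_t)=t-1+\lfloor t/2\rfloor$.
\end{theorem}

\begin{theorem}[Faudree and Schelp \cite{FS}, Rosta \cite{Rosta}]\label{thm:rC}
If $t\ge3$, then $r(C_{2t})=3t-1$ and $r(C_{2t-1})=4t-3$.
\end{theorem}

One may also ask how many monochromatic copies are unavoidable. Given a coloring,
let $N_{\red}(H)$ and $N_{\blue}(H)$ count the red and the blue copies of $H$,
and let $N(H)$ be their sum. The minimum of $N(H)$ over the colorings of $K_n$ is
the Ramsey multiplicity $M(H,n)$. Its study for fixed $H$ and large $n$ goes back
to Goodman \cite{Goodman} and Erd\H{o}s \cite{Erdos}. At the other extreme lies
the \emph{threshold Ramsey multiplicity}
$$m(H)=M(H,r(H)).$$

Harary and Prins \cite{HP} computed $m(H)$ for stars and raised the problem for
paths and cycles. Conlon, Fox, Sudakov, and Wei \cite{CFSWodd,CFSW} showed that
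$m(P_t)$ and $m(C_t)$ are at least $(ct)^t$ for some constant $c>0$, and proposed
exact values. Their prediction for odd cycles was recently confirmed by Huang,
Lu, Yang, and Chen \cite{HLYC}. The remaining predictions are as follows.

\begin{conjecture}[Conlon, Fox, Sudakov, and Wei \cite{CFSW}]\label{conj:C}
If $t$ is large, then $m(C_{2t})=\frac{2t-3}{2}(2t-2)!$.
\end{conjecture}

\begin{conjecture}[Conlon, Fox, Sudakov, and Wei \cite{CFSW}]\label{conj:P}
If $t$ is large, then $m(P_{2t+1})=\frac t2(2t)!$ and $m(P_{2t})=\frac{(2t)!}{2}$.
\end{conjecture}

These numbers arise from split colorings, in which two blue cliques are
completely joined in red (with one edge recolored in the case of cycles).
Huang, Yang, and Chen \cite{HYC} refuted both conjectures. With
$\gamma=1/(1+\sqrt2)$, they proved
\begin{equation}\label{eq:HYC}
m(C_{2t})\le t^{-\gamma+o(1)}\frac{(2t-1)!}{2},\qquad
m(P_{2t+1})\le t^{-\gamma+o(1)}\frac t2(2t)!,
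\end{equation}
together with the bound for even paths stated as Theorem~\ref{thm:even} below.

For \eqref{eq:HYC}, they join a red clique of order $t$ to a blue clique that is
one vertex too small to contain the cycle or path. They then scatter a sparse
random set of blue edges between the two cliques and balance the expected numbers
of red and blue copies. Cycles and paths are handled by two separate colorings.
The blue cycles are estimated through the asymptotics of a Bessel function, and
the blue paths through three series, according to where their ends lie.

We keep the two cliques and the first moment argument of \cite{HYC}, but place
the random edges differently. We select about $\log_3t$ vertices of the blue
clique and toss a fair coin for each edge from them to the red clique. This has
two advantages. First, both expectations become short sums that the binomial
theorem bounds directly. Second, the random edges now take either color with
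constant probability, so the familiar device of closing a path through an extra
vertex costs only a factor of $4$. Thus odd paths need not be counted at all.

For even paths we use the coloring of \cite{HYC} unchanged, and only the count is
new. One vertex cuts every monochromatic path into an odd piece and an even
piece, and this lets us count both colors at once.

We prove the following three theorems, in which $\delta=\log_3(8/5)$.

\begin{theorem}\label{thm:cycle}
If $t$ is large enough, then
$$m(C_{2t})\le 5t^{-\delta}\,\frac{(2t-1)!}{2}.$$
\end{theorem}

\begin{theorem}\label{thm:odd}
If $t$ is large enough, then
$$m(P_{2t+1})\le 60t^{-\delta}\,\frac t2(2t)!.$$
\end{theorem}

\begin{theorem}[Huang, Yang, and Chen \cite{HYC}]\label{thm:even}
If $t\ge3$, then
$$m(P_{2t})\le\frac{(2t)!}{2}-\left\lfloor\frac{t^2}{4}\right\rfloor(2t-2)!.$$
Consequently $m(P_{2t})\le\left(\frac78+o(1)\right)\frac{(2t)!}{2}$.
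\end{theorem}

Since $(8/5)^{12}>3^5$, we have $\delta>5/12>\sqrt2-1=\gamma$. Hence
Theorems~\ref{thm:cycle} and~\ref{thm:odd} imply \eqref{eq:HYC}, and improve it
by a power of $t$.

Sections~\ref{sec:cycle}, \ref{sec:odd}, and~\ref{sec:even} treat even cycles,
odd paths, and even paths in turn. Throughout, $(n)_j=n(n-1)\cdots(n-j+1)$, with
$(n)_0=1$.

\section{Proof of Theorem \ref{thm:cycle}}\label{sec:cycle}

\subsection{The fair-coin coloring for even cycles}\label{sec:coloring}

Theorem~\ref{thm:rC} tells us to color $K_{3t-1}$. Let $k$ be a positive integer
with $k(2k+1)\le t$. Partition the vertices into sets $A$ and $B$ with $|A|=t$
and $|B|=2t-1$, and fix $S\subseteq B$ with $|S|=k$. Color the edges by the
following rules:
\begin{itemize}
\item the edges inside $B$ are blue;
\item the edges between $A$ and $S$ are independently red or blue, each with
probability $1/2$;
\item every other edge is red.
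\end{itemize}

\subsection{Counting monochromatic even cycles}

Put $T=(2t-1)!/2$. For $0\le j\le2k$ we have
$\prod_{i=1}^{j}\bigl(1-\frac{i}{2t}\bigr)\ge1-\frac{j(j+1)}{4t}\ge\frac12$.
Thus $(2t-1)_j\ge(2t)^j/2$, that is,
\begin{equation}\label{eq:fact}
\frac{(2t-1-j)!}{2}\le\frac{2T}{(2t)^j}.
\end{equation}

\subsubsection{The expected number of red cycles}

\begin{claim}\label{cl:red}
$\E\bigl(N_{\red}(C_{2t})\bigr)\le2(5/8)^k\,T$.
\end{claim}

\begin{proof}
As $B$ spans no red edge and $|A|=t$, a red $C_{2t}$ alternates between $A$ and
a $t$-subset of $B$. Each $t$-subset gives $t!(t-1)!/2$ alternating cycles. So
the number of alternating cycles with exactly $j$ vertices in $S$ is
$$\binom kj\binom{2t-1-k}{t-j}\frac{t!(t-1)!}{2}
=\binom kj(t)_j(t-1)_{k-j}\frac{(2t-1-k)!}{2}
\le\binom kj\frac{2T}{2^k},$$
by \eqref{eq:fact} and $(t)_j(t-1)_{k-j}\le t^k$. Such a cycle has $2j$ random
edges, so it is red with probability $4^{-j}$. The claim follows from
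$\sum_j\binom kj4^{-j}=(5/4)^k$.
\end{proof}

\subsubsection{The expected number of blue cycles}

\begin{claim}\label{cl:blue}
$\E\bigl(N_{\blue}(C_{2t})\bigr)\le k\lambda^k\,T/t$, where
$\lambda=(1+1/\sqrt8)^2$.
\end{claim}

\begin{proof}
Orient a blue $C_{2t}$ in either direction. Since $|B|=2t-1$, it contains
$s\ge1$ vertices of $A$ and misses $s-1$ vertices of $B$. The predecessors of its
vertices in $A$ are $s$ distinct vertices of $S$, and so are their successors.
In particular $s\le k$. The vertex set, the predecessors, and the successors can
be chosen in at most
$$\binom ts\binom{2t-1}{s-1}(k)_s^2
\le\frac{t^s}{s!}\cdot\frac{(2t)^{s-1}}{(s-1)!}\,(k)_s^2
=\frac{(2t^2)^s}{2t}\,s\binom ks^2$$
ways. These choices prescribe $2s<2t$ arcs. Contracting them leaves $2t-2s$
vertices, so at most $(2t-1-2s)!$ oriented cycles fit the choices. Each of them
has $2s$ random edges and is blue with probability $4^{-s}$. Dividing by $2$ for
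the orientation and using \eqref{eq:fact} with $j=2s$, we get
$$\E\bigl(N_{\blue}(C_{2t})\bigr)
\le\frac Tt\sum_{s=1}^ks\binom ks^28^{-s}
\le\frac{kT}{t}\left(\sum_{s=0}^k\binom ks8^{-s/2}\right)^2
=\frac{k\lambda^k\,T}{t}.\qedhere$$
\end{proof}

\subsection{Asymptotic ratio to the conjectured value}

Let $t$ be large and take $k=\lfloor\log_3t\rfloor$, so that $k(2k+1)\le t$.
Since $\lambda=9/8+1/\sqrt2<15/8$ and $k$ is large, we have
$k\lambda^k/t\le(15/8)^k/3^k=(5/8)^k$. Also
$(5/8)^{k+1}=3^{-\delta(k+1)}\le t^{-\delta}$. Claims~\ref{cl:red}
and~\ref{cl:blue} now give
\begin{equation}\label{eq:total}
\E\bigl(N(C_{2t})\bigr)\le3(5/8)^k\,T\le5t^{-\delta}\,\frac{(2t-1)!}{2}.
\end{equation}
Some outcome of the coin tosses has at most this many monochromatic cycles, which
proves Theorem~\ref{thm:cycle}. The value in Conjecture~\ref{conj:C} is
$(1+o(1))T$, so our bound is an $O(t^{-\delta})$ fraction of it. \qed

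\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

Take the random coloring of Subsection~\ref{sec:coloring} with
$k=\lfloor\log_3t\rfloor$, and fix $a\in A$ and $b\in S$. Every edge at $a$ is
red with probability at least $1/2$, and every edge at $b$ is blue with
probability at least $1/2$. Deleting $a$ and $b$ leaves a colored complete graph
$K'$ of order $3t-3$, which is $r(P_{2t-1})$ by Theorem~\ref{thm:rP}.

\begin{claim}\label{cl:close}
The expected number of monochromatic copies of $P_{2t-1}$ in $K'$ is at most
$4\,\E\bigl(N(C_{2t})\bigr)$.
\end{claim}

\begin{proof}
For a path $Q$ on $2t-1$ vertices of $K'$ and $v\in\{a,b\}$, let $Q+v$ be the
$C_{2t}$ formed by joining $v$ to both ends of $Q$. Edges are colored
independently, so
$$\Pbb(Q\text{ is red})\le4\,\Pbb(Q+a\text{ is red}),\qquad
\Pbb(Q\text{ is blue})\le4\,\Pbb(Q+b\text{ is blue}).$$
The maps $Q\mapsto Q+a$ and $Q\mapsto Q+b$ are injective, so summing over $Q$
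proves the claim.
\end{proof}

Apply Claim~\ref{cl:close} and \eqref{eq:total} with $t+1$ in place of $t$. This
yields
$$m(P_{2t+1})\le20(t+1)^{-\delta}\,\frac{(2t+1)!}{2}
\le60t^{-\delta}\,\frac t2(2t)!,$$
which is Theorem~\ref{thm:odd}. \qed

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

\subsection{The coloring for even paths}

We have $r(P_{2t})=3t-1$ by Theorem~\ref{thm:rP}. Following \cite{HYC}, split the
vertices of $K_{3t-1}$ into a set $U$ of size $2t-1$, a set $W$ of size $t-1$,
and one more vertex $x$. Make $U$ and $W$ blue cliques, and join $W$ to
$U\cup\{x\}$ completely in red. Of the edges from $x$ to $U$, let $\alpha$ be red
and the other $\beta=2t-1-\alpha$ be blue.

\subsection{Counting monochromatic even paths}

\begin{claim}\label{cl:even}
In this coloring,
$N(P_{2t})=\left(\binom{2t}{2}-\alpha(t-\alpha)\right)(2t-2)!$.
\end{claim}

\begin{proof}
Without $x$, the blue graph consists of cliques of orders $2t-1$ and $t-1$, and
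the red graph is $K_{2t-1,t-1}$. Neither contains $P_{2t}$. So every
monochromatic $P_{2t}$ passes through $x$. Removing $x$ cuts it into an
\emph{even arm} with $2i$ vertices and an \emph{odd arm} with $2(t-1-i)+1$
vertices, where $0\le i\le t-1$. We read each arm starting next to $x$.

The arms of a blue path lie in $U$. The arms of a red path alternate between $U$
and $W$, so the even arm has $i$ vertices in $W$ and the odd arm has at least
$t-1-i$. As $|W|=t-1$, a red path contains all of $W$, and its odd arm starts and
ends in $U$.

Hence, in either color, $i$ and the part in which the even arm starts determine
the \emph{pattern} of the path, by which we mean the part containing each
position of each arm. The table lists the numbers of patterns, together with the
number $j$ of path neighbors of $x$ in $U$.
\begin{center}
\begin{tabular}{lccc}
\toprule
even arm & $j$ & blue patterns & red patterns\\
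\midrule
is empty or starts in $W$ & $1$ & $1$ & $t$\\
starts in $U$ & $2$ & $t-1$ & $t-1$\\
\bottomrule
\end{tabular}
\end{center}
Given a pattern, these $j$ neighbors can be chosen in $(\beta)_j$ ways in blue
and in $(\alpha)_j$ ways in red. The other positions can then be filled in
$(2t-1-j)!$ ways. This is clear in blue, and in red the count is
$(t-1)!\,(2t-1-j)_{t-j}$, which is the same number. Therefore
\begin{align*}
N(P_{2t})&=(\beta+t\alpha)(2t-2)!
 +(t-1)\bigl((\beta)_2+(\alpha)_2\bigr)(2t-3)!\\
&=\left(\binom{\beta+1}{2}+\binom\alpha2+t\alpha\right)(2t-2)!.
\end{align*}
Since $\alpha+(\beta+1)=2t$, the two binomial coefficients add up to
$\binom{2t}{2}-\alpha(2t-\alpha)$, and the claim follows.
\end{proof}

\subsection{Asymptotic ratio to the conjectured value}

Take $\alpha=\lfloor t/2\rfloor$, so that $\alpha(t-\alpha)=\lfloor t^2/4\rfloor$.
As $\binom{2t}{2}(2t-2)!=(2t)!/2$, Claim~\ref{cl:even} gives the first inequality
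of Theorem~\ref{thm:even}. The second holds because
$\lfloor t^2/4\rfloor/\binom{2t}{2}\to1/8$. \qed

\section{Concluding Remarks}

We chose $k=\lfloor\log_3t\rfloor$ to keep the arithmetic light. The choice
$k=\lfloor\log t/\log(8\lambda/5)\rfloor$ balances Claims~\ref{cl:red}
and~\ref{cl:blue} more closely. It replaces the factor $t^{-\delta}$ in
Theorems~\ref{thm:cycle} and~\ref{thm:odd} by $O(t^{-\delta'}\log t)$, where
$$\delta'=\frac{\log(8/5)}{\log\bigl((9+4\sqrt2)/5\bigr)}=0.437\ldots.$$

Whether the bounds \eqref{eq:HYC} are best possible was left open in \cite{HYC},
and Theorems~\ref{thm:cycle} and~\ref{thm:odd} show that they are not. We have no
matching lower bounds. In particular, we do not know whether $m(C_{2t})$ and
$m(P_{2t+1})$ lie within a polynomial factor of the conjectured values, or
whether the constant $7/8$ in Theorem~\ref{thm:even} can be lowered.

\end{document}
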